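\documentclass[a4paper,11pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prob}{Open Problem}

\newcommand{\A}{\mathscr{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\title{Bounds for the shortest reset words via the former-rank and the triangle removal lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every synchronizing automaton with $n$ states whose non-reset words have rank at least $r\ge 2$ has a reset word of length at most $\lfloor (n-1)/(r-1)\rfloor D(2,r,n)$, where $D(2,r,n)$ is the packing number. No semisimplicity is assumed. For $r\ge 3$ we go below the cubic order in two cases: the shortest reset word has length $o(n^{3})$ if the algebra of the automaton is semisimple, and $O(n^{17/6})$ if the automaton is simple and has a word of rank three.
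\end{abstract}

\section{Introduction}
By an automaton we mean a triple $\A=\langle Q,\Sigma,\delta\rangle$ in which a finite alphabet $\Sigma$ acts through $\delta$ on a finite set $Q$ of states. We write $q\cdot u$ and $S\cdot u$ for the images of a state $q$ and of a set $S\subseteq Q$ under a word $u\in\Sigma^{*}$. The \emph{rank} of $u$ is $\rk(u)=|Q\cdot u|$. Words of rank one are called \emph{reset}, and $\A$ is \emph{synchronizing} if it has such a word, in which case $\rt(\A)$ denotes the length of a shortest one. \v{C}ern\'y's conjecture predicts that $\rt(\A)\le (n-1)^{2}$ when $|Q|=n$, a value attained by the automata in \cite{Ce64}. The known general bounds are cubic. The Pin--Frankl bound $(n^{3}-n)/6$ \cite{Fr82,Pin83} was lowered by Szyku{\l}a \cite{Sz18}, and then by Shitov \cite{Sh19} to about $0.1654\,n^{3}$. The surveys \cite{Sz26,Vo25} describe the present state of the problem.

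Building on the ring-theoretic approach of \cite{AR16}, Rodaro \cite{Ro17} bounded $\rt(\A)$ in terms of the \emph{former-rank}
$$
\Fr(\A)=\min\{\rk(u): u\in\Sigma^{*},\ \rk(u)>1\}.
$$
Let $D(2,r,n)$ be the largest number of $r$-subsets of $[1,n]$ that pairwise share at most one element. He proved that a semisimple automaton of former-rank $r$ satisfies $\rt(\A)\le (n-1)D(2,r,n)$. He also asked whether every synchronizing automaton has at least a radical word of this length \cite[Open Problem 1]{Ro17}. Recently Rodaro and Venturi \cite[Theorem C]{RV26} gained a factor $r-1$ for strongly connected simple automata. Their bound is $\lfloor (n-1-h)/(r-1)\rfloor D(2,r,n)$, where $h\ge 0$ is the dimension of the radical of the module associated with $\A$. For fixed $r$ both results give a cubic bound.

We first obtain the factor $r-1$ with no hypothesis on the automaton. Since reset words are radical, this answers Rodaro's question in a stronger form.

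\begin{theorem}\label{theo: general}
Every synchronizing automaton $\A$ with $n\ge2$ states and former-rank $r$ satisfies
$$
\rt(\A)\le \left\lfloor\frac{n-1}{r-1}\right\rfloor D(2,r,n)\le \frac{n(n-1)^{2}}{r(r-1)^{2}}.
$$
\end{theorem}

The other two results replace the packing number by quantities of smaller order. We call $\A$ \emph{completely reducible} if the algebra generated by its action on the vectors of $\mathbb{C}Q$ with coordinate sum zero is semisimple. This is stronger than semisimplicity in the sense of \cite{AR16,Ro17}, and it holds for all irreducible automata (see Subsection~\ref{sec: reducible}). As usual, $\log^{*}n$ is the number of times $\log_{2}$ must be applied to $n$ to reach a value at most $1$.

\begin{theorem}\label{theo: reducible}
There are absolute constants $C,c>0$ such that every completely reducible synchronizing automaton $\A$ with $n$ states and former-rank $r\ge 3$ satisfies
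\begin{equation}\label{eq: subcubic}
\rt(\A)\le \frac{C\,n^{3}}{2^{\,c\log^{*}n}}=o(n^{3})
\end{equation}
and
\begin{equation}\label{eq: fourth power}
\rt(\A)\le \max\left\{\frac{(n-1)^{2}}{r-1},\ \frac{24\,n(n-1)^{2}}{r(r-1)^{2}(r-2)}\right\}.
\end{equation}
In particular, $\A$ satisfies \v{C}ern\'y's conjecture if $r\ge (24n)^{1/4}+2$.
\end{theorem}

\begin{theorem}\label{theo: three}
Every simple synchronizing automaton $\A$ with $n$ states and former-rank three satisfies $\rt(\A)\le n^{17/6}/4$.
\end{theorem}

For comparison, when $r=3$ the coefficient of $n^{3}$ is $1/6$ in \cite{Ro17} and $1/12$ in \cite{RV26}. We do not obtain a subcubic bound for all automata of former-rank at least three, and for former-rank two we do not improve the general bound.

Our proofs view the images of size $r$ as the lines of a geometry on $Q$. The tools from outside automata theory are the triangle removal lemma \cite{RS78,Fox11}, a sampling argument that Katz and Trevisan \cite{KTr00} used for locally decodable codes, and the sum-difference inequality of Katz and Tao \cite{KT99}.

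\section{The geometric point of view}\label{sec: lines}
In this section and the next, $\A=\langle Q,\Sigma,\delta\rangle$ is a synchronizing automaton with at least two and at most $n$ states, and $s=\Fr(\A)$. The notation is chosen so that the results apply to the quotients of the automaton we want to reset. The number $D(2,r,n)$ is non-decreasing in $n$ and non-increasing in $r\ge2$, and counting pairs gives
\begin{equation}\label{eq: packing}
D(2,r,n)\le \frac{n(n-1)}{r(r-1)}.
\end{equation}

\begin{defn}
A \emph{line} is a set of the form $Q\cdot v$ with exactly $s$ elements. A word $u$ \emph{collapses} a line $L$ if $|L\cdot u|=1$, and $\ell(L)$ is the least length of such a word. A \emph{line system} is a non-empty family $\cL$ of lines such that, for all $L\in\cL$ and $u\in\Sigma^{*}$, either $u$ collapses $L$ or $L\cdot u\in\cL$.
\end{defn}

If $L=Q\cdot v$ is a line, then $vu$ has rank $1$ or $s$. Thus $u$ either collapses $L$ or maps it bijectively onto a line, and so the family of all lines is a line system. Moreover, \emph{a word that merges two states of a line collapses the whole line}. We use this fact throughout. The next lemma is the packing argument of \cite{Ro17} in the form we need.

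\begin{lemma}\label{lem: path}
Let $L$ be a line and $t=\ell(L)$. There are lines $L_{1},\ldots,L_{t}$ and words $u_{1},\ldots,u_{t}$ such that $u_{i}$ collapses $L_{i}$ but no $L_{j}$ with $j>i$. In particular, $\ell(L)\le D(2,s,n)$.
\end{lemma}
\begin{proof}
Let $a_{t}\cdots a_{1}$ be a shortest word collapsing $L$. Put $L_{i}=L\cdot a_{t}\cdots a_{i+1}$ and $u_{i}=a_{i}\cdots a_{1}$. Each $L_{i}$ is a line and is collapsed by $u_{i}$. If $u_{i}$ collapsed $L_{j}$ with $j>i$, then the shorter word $a_{t}\cdots a_{j+1}u_{i}$ would collapse $L$. Two lines with two common states are collapsed by the same words, so $|L_{i}\cap L_{j}|\le 1$ for $i\neq j$.
\end{proof}

For a family $\cL$ of lines, let $\Gamma(\cL)$ be the graph on $Q$ in which two states are adjacent when they lie on a common member of $\cL$. Let $d(\cL)$ be $|Q|$ minus the number of connected components of $\Gamma(\cL)$.

\begin{lemma}\label{lem: greedy}
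Let $\cL$ be a line system with $\ell(L)\le t$ for all $L\in\cL$. Then some word of length at most $\lfloor d(\cL)/(s-1)\rfloor\, t$ collapses every member of $\cL$.
\end{lemma}
\begin{proof}
Let $\cL_{u}$ be the family of members of $\cL$ collapsed by $u$. The word $u$ is constant on each component of $\Gamma(\cL_{u})$. If $L\in\cL\setminus\cL_{u}$, then $u$ is injective on $L$, so the states of $L$ lie in $s$ distinct components. Choose $v$ with $|v|\le t$ collapsing $L\cdot u\in\cL$. Then $\cL_{uv}\supseteq\cL_{u}\cup\{L\}$, whence $d(\cL_{uv})\ge d(\cL_{u})+s-1$. Start from the empty word and repeat this step. As $0\le d(\cL_{u})\le d(\cL)$, there are at most $\lfloor d(\cL)/(s-1)\rfloor$ steps.
\end{proof}

\subsection{Former-rank and quotient automata}
A \emph{congruence} is an equivalence relation on $Q$ preserved by all words. The automaton is \emph{simple} if its only congruences are equality and the universal relation. For $u\in\Sigma^{*}$ define a congruence $\tau_{u}$ by
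$$
p\;\tau_{u}\;q \iff p\cdot vu=q\cdot vu \ \text{ for all } v\in\Sigma^{*}.
$$
It is the largest congruence contained in the kernel of $u$. Congruences of this kind are used to lift reset words in \cite{AR16,RV25}. What allows us to dispense with semisimplicity is that these particular quotients cannot lower the former-rank.

\begin{lemma}\label{lem: quotient}
If $v$ is a reset word of $\A/\tau_{u}$, then $vu$ is a reset word of $\A$. If $\A/\tau_{u}$ has at least two states, then $\Fr(\A/\tau_{u})\ge\Fr(\A)$.
\end{lemma}
\begin{proof}
The first claim holds because $u$ is constant on the classes of $\tau_{u}$. Suppose that $v$ does not reset $\A/\tau_{u}$. Then there are $p,q\in Q\cdot v$ and a word $v'$ with $p\cdot v'u\neq q\cdot v'u$. Thus $vv'u$ does not reset $\A$, and so $|(Q\cdot v)\cdot v'u|\ge s$. Since $v'u$ is constant on the classes of $\tau_{u}$, the set $Q\cdot v$ meets at least $s$ classes.
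\end{proof}

\begin{prop}\label{prop: induction}
Fix $n\ge r\ge2$ and a class $\mathbf{C}$ of synchronizing automata closed under quotients. Let $\varphi$ be a non-negative function on the non-negative integers with $\varphi(a)+\varphi(b)\le\varphi(a+b)$. Suppose that each $\A\in\mathbf{C}$ with $2\le|Q|\le n$ and $\Fr(\A)\ge r$ has a line system $\cL$ whose members are all collapsed by one word of length at most $\varphi(d(\cL))$. Then each such $\A$ satisfies $\rt(\A)\le\varphi(|Q|-1)$.
\end{prop}
\begin{proof}
We use induction on $|Q|$. Let $u$ be the word given by the hypothesis. Since $\cL$ is a line system, $vu$ collapses all its members for every word $v$. Hence each component of $\Gamma(\cL)$ lies in a class of $\tau_{u}$, and $\A/\tau_{u}$ has $m\le |Q|-d(\cL)<|Q|$ states. This quotient has a reset word $v$ with $|v|\le\varphi(m-1)$. This is trivial if $m=1$, and otherwise it follows from Lemma~\ref{lem: quotient} and induction. The word $vu$ resets $\A$, and since $\varphi$ is non-decreasing,
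$$
|vu|\le\varphi(m-1)+\varphi(d(\cL))\le\varphi(|Q|-1).\qedhere
$$
\end{proof}

\subsection{Completely reducible automata}\label{sec: reducible}
Words act linearly on the vector space $\mathbb{C}Q$ with basis $Q$. For $S\subseteq Q$ put $[S]=\sum_{q\in S}q$. The subspace $V$ spanned by the differences $p-q$ is invariant, and we let $\cR$ be the algebra spanned by the operators that words induce on $V$. By definition, $\A$ is completely reducible when $\cR$ is semisimple. Equivalently, $V$ is a direct sum of simple modules \cite{Lam}. This includes the case where $\A$ is \emph{irreducible}, that is, where $V$ is simple. The semisimplicity of \cite{AR16,Ro17} asks only that no word induce a non-zero element of the radical of $\cR$; the two notions are compared in \cite[Section 2.4]{RV26}.

For any congruence $\tau$, the module of $\A/\tau$ is a quotient of $V$. Hence the completely reducible automata form a class closed under quotients. Apart from this, we need only the following property.

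\begin{lemma}\label{lem: linear space}
If $\A$ is completely reducible, then two distinct lines share at most one state.
\end{lemma}
\begin{proof}
The words of rank at most $s$ span a two-sided ideal $I$ of $\cR$. Since $\cR$ is semisimple, $I$ has an identity element $e$. Suppose that the lines $L=Q\cdot v$ and $L'=Q\cdot v'$ share two states, and let $p$ be one of them. The vector
$$
\xi=[L]-[L']=\sum_{x\in L}(x-p)-\sum_{x\in L'}(x-p)
$$
lies in $Vv+Vv'\subseteq VI$, so $\xi e=\xi$. On the other hand, a word $f$ of rank at most $s$ either sends both lines to the state $p\cdot f$, or maps both bijectively onto $Q\cdot f$. In both cases $\xi f=0$. Therefore $\xi=\xi e=0$, that is, $L=L'$.
\end{proof}

\section{Triangles and spanning families}
Throughout this section we assume that
\begin{equation}\tag{$*$}\label{eq: linear}
s\ge3\ \text{ and two distinct lines share at most one state.}
\end{equation}
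We improve in turn the two factors in Lemma~\ref{lem: greedy}: the cost of collapsing one line, and the number of lines that have to be collapsed.

For $x,y\in Q$ define $\gamma_{x,y}:\Sigma^{*}\to\mathbb{R}$ by $\gamma_{x,y}(u)=1$ if $x\cdot u=y\cdot u$, and $\gamma_{x,y}(u)=0$ otherwise. If $x\neq y$ lie on a line $L$, then $\gamma_{x,y}$ is the indicator function of the words collapsing $L$, and we denote it by $\gamma_{L}$. The key observation is that intersecting lines give linear relations among these functions.

\begin{lemma}\label{lem: relation}
Let $M,M'$ be distinct lines through a state $z$, and let $x,x'\in M\setminus\{z\}$. Then
$$
\sum_{y\in M'\setminus\{z\}}\gamma_{x,y}=\sum_{y\in M'\setminus\{z\}}\gamma_{x',y}.
$$
\end{lemma}
\begin{proof}
Evaluate both sides at a word $u$. If $u$ collapses $M$, then $x\cdot u=x'\cdot u$ and the two sides agree. Otherwise $x\cdot u$ and $x'\cdot u$ both differ from $z\cdot u$. If $u$ collapses $M'$, then both sides are $0$. In the remaining case $M\cdot u$ and $M'\cdot u$ are lines through $z\cdot u$. By \eqref{eq: linear}, either they meet only in $z\cdot u$ and both sides are $0$, or they coincide and both sides are $1$.
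\end{proof}

We use the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS78} with the bound of Fox \cite{Fox11}. \emph{There is a constant $K$ with the following property. For $0<\varepsilon<1/2$ there is $\eta>0$, with $1/\eta$ at most a tower of twos of height $K\log_{2}(1/\varepsilon)$, such that every graph with $n$ vertices and at most $\eta n^{3}$ triangles can be made triangle-free by deleting at most $\varepsilon n^{2}$ edges.}

\begin{prop}\label{prop: subquadratic}
There are absolute constants $C,c>0$ such that, under \eqref{eq: linear}, every line $L$ satisfies $\ell(L)\le Cn^{2}\,2^{-c\log^{*}n}$.
\end{prop}
\begin{proof}
Since $\ell(L)\le n^{2}$, we may assume that $n$ exceeds a suitable absolute constant. Put $c=\min\{1,1/(2K)\}$ and $\varepsilon=2^{-c\log^{*}n}$. The tower in the removal lemma then has height at most $\frac12\log^{*}n$, so we may take $\eta=1/\log_{2}n$. We show that $t=\ell(L)\le3\varepsilon n^{2}$.

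If $s^{2}\ge2/\varepsilon$, then Lemma~\ref{lem: path} and \eqref{eq: packing} give $t\le 2n^{2}/s^{2}\le\varepsilon n^{2}$. So assume $s^{2}<2/\varepsilon$, which implies $s\le\log_{2}\log_{2}n$. Let $L_{1},\ldots,L_{t}$ and $u_{1},\ldots,u_{t}$ be as in Lemma~\ref{lem: path}. The matrix $(\gamma_{L_{j}}(u_{i}))_{i,j}$ is triangular with ones on the diagonal. Hence $\gamma_{L_{1}},\ldots,\gamma_{L_{t}}$ are linearly independent.

Let $\Gamma=\Gamma(\{L_{1},\ldots,L_{t}\})$. Call $L_{i}$ \emph{rich} if some two of its states have at least $\eta n$ common neighbours in $\Gamma$, and \emph{poor} otherwise. We count the two kinds separately.

\emph{Poor lines.} Consider the subgraph of $\Gamma$ formed by the pairs lying on poor lines, padded with isolated vertices up to $n$ vertices. Each edge lies in fewer than $\eta n$ triangles, so there are at most $\eta n^{3}$ triangles. All of them can be destroyed by deleting at most $\varepsilon n^{2}$ edges. The poor lines span edge-disjoint cliques with $s\ge3$ vertices, and each of these must lose an edge. Thus there are at most $\varepsilon n^{2}$ poor lines.

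\emph{Rich lines.} Put $k=\lceil\sqrt{n}\,\rceil$. Let $F$ be a rich line, and let $x,y\in F$ be distinct states with at least $\eta n$ common neighbours. For a common neighbour $z\notin F$, let $M_{z}$ be the line through $x$ and $z$, and let $M'_{z}$ be the line through $y$ and $z$. These are distinct, for otherwise both would equal $F$. Select such states $z$ one at a time, discarding after each choice the fewer than $2s$ states of $M_{z}\cup M'_{z}$. Since $(\eta n-s)/(2s)\ge k$, we can select $k$ of them. The corresponding lines $M_{z}$ are pairwise distinct, and so are the lines $M'_{z}$.

For each selected $z$ pick $x_{z}\in M_{z}\setminus\{x,z\}$, which is possible as $s\ge3$. Lemma~\ref{lem: relation} gives
\begin{equation}\label{eq: decoding}
\gamma_{F}=\gamma_{x,y}=\sum_{y'\in M'_{z}\setminus\{z\}}\gamma_{x_{z},y'}-\sum_{y'\in M'_{z}\setminus\{y,z\}}\gamma_{x,y'}.
\end{equation}
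Let $P_{z}\subseteq Q\times Q$ be the set of the $2s-3$ ordered pairs on the right-hand side. The $k$ sets $P_{z}$ are pairwise disjoint. Indeed, a pair $(x_{z},y')$ has first entry different from $x$, and this entry determines $M_{z}$. A pair $(x,y')$ has second entry different from $y$, and this entry determines $M'_{z}$.

We now sample as in \cite{KTr00}. Form $P\subseteq Q\times Q$ by including each ordered pair independently with probability $\pi=k^{-1/(2s-3)}$. For a given rich line $F$, the $k$ events $P_{z}\subseteq P$ are independent and each has probability $1/k$. So at least one of them occurs with probability $1-(1-1/k)^{k}>1/2$. When this happens, \eqref{eq: decoding} places $\gamma_{F}$ in the span of $\{\gamma_{p,q}:(p,q)\in P\}$. By linear independence, this span contains $\gamma_{L_{i}}$ for at most $|P|$ indices $i$. Taking expectations, the number of rich lines is at most $2\pi n^{2}$. Finally,
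$$
\pi\le n^{-1/(4s)}\le n^{-1/(4\log_{2}\log_{2}n)}\le\varepsilon,
$$
and therefore $t\le\varepsilon n^{2}+2\varepsilon n^{2}$.
\end{proof}

We turn to the number of lines to be collapsed. The next lemma rests on the classical ascending chain of subspaces, see for instance \cite{Kari03,Sz26}. A line system is \emph{minimal} if it contains no smaller line system.

\begin{lemma}\label{lem: matching}
Let $\cL$ be a minimal line system containing a line $L$ with $\ell(L)\ge n$. Let $Q_{0}$ be the set of states to which $\A$ can be reset. Then all members of $\cL$ lie in $Q_{0}$, and there are pairwise distinct lines $L_{x}\in\cL$, for $x\in Q_{0}$, with $x\in L_{x}$.
\end{lemma}
\begin{proof}
The set $Q_{0}$ is closed under the action of words and is reachable from every state. Suppose $L\not\subseteq Q_{0}$. Some word $v$ with $|v|\le n-1$ sends a state of $L\setminus Q_{0}$ into $Q_{0}$. It does not collapse $L$, so $L\cdot v$ has more states in $Q_{0}$ than $L$ has. The members of $\cL$ with more states in $Q_{0}$ than $L$ then form a smaller line system, a contradiction. Hence $L\subseteq Q_{0}$. The members of $\cL$ inside $Q_{0}$ form a line system, which by minimality is $\cL$.

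Let $E_{j}$ be the span of the vectors $[L]v$ with $|v|\le j$. We have $\dim E_{0}=1$, and the chain $E_{0}\subseteq E_{1}\subseteq\cdots$ is constant from its first equality onwards. Thus $E_{n-1}$ contains $[L]v$ for every word $v$. Taking reset words for $v$ shows that it contains every $q\in Q_{0}$. Since $\ell(L)\ge n$, the space $E_{n-1}$ is spanned by vectors $[M]$ with $M\in\cL$. Therefore the incidence matrix between $Q_{0}$ and $\cL$ has rank $|Q_{0}|$. A non-zero term in the expansion of a non-zero minor of this order gives the lines $L_{x}$.
\end{proof}

\begin{prop}\label{prop: spanning}
Assume \eqref{eq: linear}, and let $\cL$ be as in Lemma~\ref{lem: matching}. There is a family $\cK\subseteq\cL$ with
$$
|\cK|\le\frac{24\,d(\cL)}{(s-1)(s-2)}
$$
such that every word collapsing all members of $\cK$ collapses all members of $\cL$.
\end{prop}
\begin{proof}
The states outside $Q_{0}$ are isolated in $\Gamma(\cL)$. It therefore suffices to treat one component $X\subseteq Q_{0}$, of size $m$, using at most $24(m-1)/((s-1)(s-2))$ lines. Distances are taken in $\Gamma(\cL)$.

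For $x\in X$, the $s$ lines $L_{y}$ with $y\in L_{x}$ are distinct and lie within distance two of $x$. By \eqref{eq: linear} their union has at least $s+(s-1)+\cdots+1$ states. Thus every ball of radius two in $X$ has at least $s(s+1)/2$ states. In particular $m\ge6$.

Fix $z_{0}\in X$, and start with $Z=\{z_{0}\}$ and $\cK=\emptyset$. As long as some state of $X$ is at distance exactly five from $Z$, add to $\cK$ five lines along a path joining it to $Z$, and add the state to $Z$. The balls of radius two centred at the states of $Z$ are disjoint, so this phase uses at most $10m/(s(s+1))$ lines. At its end, every state of $X$ is within distance four of $Z$.

Let $T$ be the set of states of $X$ that are merged with $z_{0}$ by every word collapsing all members of $\cK$. It contains $Z$, it can only grow when $\cK$ grows, and it contains every line with two states in $T$. Put
$$
\Psi=\sum_{x\in X}\min\{2,|L_{x}\cap T|\},\qquad\text{so that }0\le\Psi\le2m.
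$$
Suppose that $W=X\setminus T$ is non-empty. For $x\in W$ the line $L_{x}$ has at most one state in $T$, and hence at least $s-1$ states in $W$. For $y\in W$ let $\nu(y)$ be the number of $x\in W$ with $y\in L_{x}$. The average of $\nu$ on $W$ is at least $s-1$, so by convexity
$$
\sum_{x\in W}\ \sum_{y\in L_{x}\cap W}(\nu(y)-1)=\sum_{y\in W}\nu(y)(\nu(y)-1)\ge(s-1)(s-2)|W|.
$$
By \eqref{eq: linear}, the inner sum on the left counts the lines $L_{x'}$, with $x'\in W\setminus\{x\}$, that meet $L_{x}$ in a state of $W$. Choose $x\in W$ for which there are at least $(s-1)(s-2)$ such lines. Add to $\cK$ the line $L_{x}$ and at most four lines along a path from $x$ to $Z$. The new set $T$ contains $L_{x}$. Each of the lines $L_{x'}$ had at most one state in $T$ and has now gained one, so $\Psi$ has increased by at least $(s-1)(s-2)$.

After at most $2m/((s-1)(s-2))$ such rounds we have $T=X$. Since $m\ge6$, the number of lines used is at most
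$$
\frac{10m}{s(s+1)}+\frac{10m}{(s-1)(s-2)}\le\frac{20m}{(s-1)(s-2)}\le\frac{24(m-1)}{(s-1)(s-2)}.\qedhere
$$
\end{proof}

\section{Main results}
We now prove the theorems stated in the introduction. Here $n$ and $r$ are the number of states and the former-rank of the given automaton.

\begin{proof}[Proof of Theorem~\ref{theo: general}]
Take any synchronizing automaton with at most $n$ states and former-rank $s\ge r$, and let $\cL$ be the family of all its lines. By Lemma~\ref{lem: path}, $\ell(L)\le D(2,s,n)\le D(2,r,n)$ for all $L\in\cL$. By Lemma~\ref{lem: greedy}, the hypothesis of Proposition~\ref{prop: induction} holds for the class of all synchronizing automata with
$$
\varphi(d)=\left\lfloor\frac{d}{r-1}\right\rfloor D(2,r,n).
$$
This gives the first inequality, and the second follows from \eqref{eq: packing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: reducible}]
We apply Proposition~\ref{prop: induction} to the class of completely reducible synchronizing automata. Take a member with at most $n$ states and former-rank $s\ge r\ge3$, and a minimal line system $\cL$ in it. Condition \eqref{eq: linear} holds by Lemma~\ref{lem: linear space}. By Proposition~\ref{prop: subquadratic} and Lemma~\ref{lem: greedy} we may take $\varphi(d)=d\cdot Cn^{2}\,2^{-c\log^{*}n}$, which proves \eqref{eq: subcubic}.

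For \eqref{eq: fourth power} we distinguish two cases. If $\ell(L)\le n-1$ for all $L\in\cL$, then Lemma~\ref{lem: greedy} collapses all members of $\cL$ with at most $d(\cL)(n-1)/(r-1)$ letters. Otherwise, take the family $\cK$ of Proposition~\ref{prop: spanning} and collapse its members one after another. At each step the current image of the next member is a single state or a line, so by Lemma~\ref{lem: path} the step costs at most $D(2,r,n)$ letters. In view of \eqref{eq: packing}, we may therefore take
$$
\varphi(d)=d\cdot\max\left\{\frac{n-1}{r-1},\ \frac{24\,n(n-1)}{r(r-1)^{2}(r-2)}\right\},
$$
which proves \eqref{eq: fourth power}. Finally, if $r\ge(24n)^{1/4}+2$, then $r(r-1)^{2}(r-2)\ge24n$, and both terms in \eqref{eq: fourth power} are at most $(n-1)^{2}$.
\end{proof}

For former-rank three we need the following inequality of Katz and Tao \cite[Theorem 1.1]{KT99}. \emph{Let $A,B$ be finite subsets of an abelian group, and let $G\subseteq A\times B$. If each of $A$, $B$ and $\{a+b:(a,b)\in G\}$ has at most $N$ elements, then $\{a-b:(a,b)\in G\}$ has at most $N^{11/6}$ elements.}

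\begin{proof}[Proof of Theorem~\ref{theo: three}]
Let $\Phi$ be the set of transformations of rank three induced by words. For each $f\in\Phi$ fix a bijection $\lambda_{f}:Q\cdot f\to\mathbb{F}_{3}$, and define
$$
\iota:Q\to\mathbb{F}_{3}^{\Phi},\qquad \iota(x)=\bigl(\lambda_{f}(x\cdot f)\bigr)_{f\in\Phi}.
$$
For any word $u$ and any $f\in\Phi$, the transformation $uf$ is constant or belongs to $\Phi$. Hence the kernel of $\iota$ is a congruence. It is not universal and $\A$ is simple, so $\iota$ is injective. Each $f\in\Phi$ is constant or injective on a line $\{x,y,z\}$, and in both cases the three values $\lambda_f(x\cdot f)$, $\lambda_f(y\cdot f)$, $\lambda_f(z\cdot f)$ sum to zero. Thus
\begin{equation}\label{eq: sum}
\iota(x)+\iota(y)=-\iota(z).
\end{equation}

We claim that if $\iota(x)-\iota(y)=\pm(\iota(x')-\iota(y'))$, then any word $u$ merging $x$ and $y$ also merges $x'$ and $y'$. Let $f\in\Phi$. If $uf\in\Phi$, then the coordinate $uf$ of the first difference vanishes, and so does that of the second, whence $x'\cdot uf=y'\cdot uf$. The same equality holds if $uf$ is constant. Therefore $\iota(x'\cdot u)=\iota(y'\cdot u)$, and the claim follows from the injectivity of $\iota$.

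Let $L$ be a line, let $t=\ell(L)$, and let $L_{i}=\{x_{i},y_{i},z_{i}\}$, $i\in[1,t]$, be the lines of Lemma~\ref{lem: path}. The vectors $\iota(x_{i})-\iota(y_{i})$ are non-zero. By the claim and Lemma~\ref{lem: path}, no two of them are equal or opposite. Let $G$ consist of the pairs $(\iota(x_{i}),\iota(y_{i}))$ and $(\iota(y_{i}),\iota(x_{i}))$. These pairs have $2t$ distinct differences, while by \eqref{eq: sum} their sums lie in $-\iota(Q)$. The Katz--Tao inequality with $A=B=\iota(Q)$ gives $2t\le n^{11/6}$.

By Lemma~\ref{lem: greedy}, some word $u$ of length at most $(n-1)n^{11/6}/4$ collapses all lines. Each line then lies in a class of $\tau_{u}$. As $\A$ is simple, $\tau_{u}$ is universal, and so $u$ is a reset word.
\end{proof}

\section{Conclusion and open problems}
By Theorem~\ref{theo: general}, a synchronizing automaton with $\rt(\A)>n(n-1)^{2}/12$ must have a word of rank two, and every synchronizing automaton with $r(r-1)^{2}\ge n$ satisfies \v{C}ern\'y's conjecture. For former-rank two that theorem is weaker than the Pin--Frankl bound, and Lemma~\ref{lem: relation} says nothing. By Theorem~\ref{theo: reducible}, a series of irreducible automata with shortest reset words of cubic length must eventually have former-rank two.

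The subcubic estimate \eqref{eq: subcubic} depends on condition \eqref{eq: linear}, which can fail in a simple automaton of former-rank four. For example, let $Q=[1,4]^{2}$. Take as letters all maps $(i,j)\mapsto\psi(i)$ and $(i,j)\mapsto\psi(j)$, where each of the two coordinates of $\psi:[1,4]\to Q$ is a constant or a permutation. Every non-empty word acts as a letter, and so has rank $1$ or $4$. Any pair of distinct states can be sent to any other, so the automaton is simple. However, the graphs of the identity and of a transposition are lines with two common states. We have not been able to handle this situation.

\begin{prob}
Is $\rt(\A)=o(n^{3})$ for all synchronizing automata of former-rank at least three? Is it so at least for the simple ones?
\end{prob}

For fixed $r$, no bound can be better than quadratic, even for completely reducible automata. Rystsov's automaton \cite{Ry97} has a sink $0$ and states $1,\ldots,k$. One letter sends $1$ to $0$ and fixes the other states, and the remaining letters are the adjacent transpositions of $[1,k]$. Its shortest reset word has length $k(k+1)/2$, and it is irreducible because its algebra contains all matrix units. Taking $r-1$ copies and identifying their sinks gives a completely reducible automaton with $n=k(r-1)+1$ states, former-rank $r$ and the same reset words. Hence the order $n^{2}/r^{2}$ is attained. The removal lemma alone cannot bring Proposition~\ref{prop: subquadratic} close to this, since there are graphs with $n^{2-o(1)}$ edges in which every edge lies in exactly one triangle \cite{RS78}.

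\begin{prob}
Does a power saving, as in Theorem~\ref{theo: three}, hold for all completely reducible synchronizing automata of former-rank at least three? Do these automata have reset words of length $O(n^{2})$?
\end{prob}

\end{document}
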